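# A quantum-dot source of entangled photons that survives complete hole-spin relaxation

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

**GaAs quantum dots matched to the silicon-vacancy (SiV⁻) center in diamond emit single photons up to 80 K, but their polarization entanglement, with a fidelity of 0.73, was measured at 4 K. Phonon-induced hole-spin relaxation limits the entanglement of such dots at elevated temperature. Here we show theoretically that this limit comes from the way the light is collected. With the usual two in-plane dipoles, the fidelity F and acceptance probability P obey P(2F − 1) ≤ Γ/(Γ + R) for any time gating or filtering, where Γ is the radiative rate and R the hole relaxation rate. If one circular and the axial polarization are collected instead, the Pauli principle protects the entanglement. For a completely randomized hole, any fidelity below one is then reached with a probability independent of R. This trade-off is asymptotically optimal among local filters, and two pairs yield an exact Bell state. We solve the cascade exactly in the presence of electron-hole exchange and fine structure, and give the conditions a device must meet.**

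Hybrid quantum repeaters combine quantum dots (QDs), which emit entangled pairs through the biexciton-exciton (XX-X) cascade,[1] with long-lived spin memories in diamond.[2] Cao et al. grew GaAs QDs that emit at the SiV⁻ zero-phonon line.[3] They observed single photons up to 80 K. At 4 K they found an entanglement fidelity of 0.73 ± 0.09, for an exciton lifetime of 368 ps and a fine structure splitting (FSS) of 4.9 µeV.

At low temperature, strain-tuned GaAs QDs reach fidelities near 0.98,[4] and a finite FSS can be compensated by phase modulation.[5] Heating is a harder problem. Lehner et al. showed that phonons cycle the hole through excited states and erase its spin, which degrades the entanglement above about 15 K.[6] Entanglement has been retained at 53 K by Purcell enhancement[7] and at 93 K in time-resolved measurements on strongly confining dots.[8] These approaches use the photons emitted before the spin relaxes. Cavity-enhanced two-photon emission[9] avoids the exciton altogether and is not considered here.

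Transferring an electron singlet to two photons has been proposed for spin light-emitting diodes and Cooper pairs.[10–12] The known obstacle is that the holes carry which-path information.[11] It can be erased by measuring further photons,[10] or avoided by spectrally selecting one Zeeman-split hole state.[13]

In this work, we show that the photon polarizations alone can select the hole state, so that pairs emitted after the hole has relaxed are still entangled. The mechanism needs no spectral or temporal resolution. All results are analytical, and no measurement or simulation is reported. Derivations are given in the Supporting Information (S1–S5), and we set ħ = 1.

We consider one electron and one hole Kramers doublet, with annihilation operators $c_s$ and $h_m$. The biexciton fills both doublets. Time-reversal symmetry brings the emission operators along three principal axes into the form (S1)

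$$B_j=d_j\sum_{m,s}(\sigma_j)_{ms}\,h_m c_s ,\qquad j=x,y,z. \tag{1}$$

There are three radiative excitons $|j\rangle$, with rates $\Gamma_j\propto d_j^2$, and one dark exciton $|0\rangle$, with $\Gamma_0=0$. We write

$$\Gamma_x=\Gamma_y=\Gamma,\qquad \Gamma_z=\zeta^2\Gamma\quad(\zeta\le1),\qquad \Gamma_{\rm tot}=(2+\zeta^2)\Gamma .$$

A pure heavy hole has ζ = 0. Light-hole character produces an axial dipole, which has been observed in GaAs QDs.[14,15]

In a dot with C₂ᵥ symmetry the four excitons are eigenstates, with energies $E_{x,y}=\delta\pm S/2$ and $E_{z,0}=\pm S_d/2$. Here δ is the exchange splitting and S the FSS. Between the two emissions the exciton obeys

$$\dot\rho=-i(H\rho-\rho H^\dagger)-R\left(\rho-\mathrm{Tr}_h\rho\otimes\tfrac12\mathbb 1\right),\qquad H=\sum_\mu\left(E_\mu-\tfrac i2\Gamma_\mu\right)|\mu\rangle\langle\mu| . \tag{2}$$

The last term of the master equation randomizes the hole spin at the temperature-dependent rate R. Polarization-independent dephasing does not change the time-integrated polarization state. We denote by P the probability per cascade that both photons are accepted, apart from extraction losses, and by F their fidelity to a Bell state.

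We first establish the limit of the conventional source. If only the x and y dipoles are collected, every local protocol on a single pair satisfies (S2)

$$P\,(2F-1)\le\frac{\Gamma}{\Gamma+R}. \tag{3}$$

This covers time gates, spectral filters, modulators and classical feed-forward. Purcell enhancement enters through Γ. The right-hand side also bounds the number of Bell pairs per cascade that can be distilled from the polarization state, and it vanishes as R grows.

Now we collect, for each photon, one circular polarization $|n\rangle$ and the axial polarization $|z\rangle$. Let ε be the ratio of the collected axial and circular amplitudes. It equals ζ without attenuation and can be made smaller at will. Up to a common factor, the emission operators are

$$B_n=\sqrt2\,h_\uparrow c_\downarrow,\qquad B_z=\varepsilon\,(h_\uparrow c_\uparrow-h_\downarrow c_\downarrow).$$

Let U be any evolution between the emissions that does not act on the electron spin. It may involve any number of hole orbitals and an arbitrary phonon bath. Since $c_\downarrow^2=0$ and $c_\uparrow c_\downarrow=-c_\downarrow c_\uparrow$, on the two-electron singlet we have

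$$B_nUB_n=0,\qquad B_zUB_n=\sqrt2\,\varepsilon\,(h_\uparrow c_\uparrow)\,U\,(h_\uparrow c_\downarrow)=-B_nUB_z . \tag{4}$$

The orderings nz and zn remove the same hole states in the same order, so the phonons cannot distinguish them. The state of photons and environment is therefore exactly

$$\varepsilon\,|\Psi^-\rangle|\chi\rangle+\varepsilon^2\,|zz\rangle|\chi'\rangle,\qquad |\Psi^-\rangle=\frac{|nz\rangle-|zn\rangle}{\sqrt2}, \tag{5}$$

where χ and χ′ do not depend on ε. This holds for any initial state of holes and phonons, including hot biexcitons. It also holds for every pair of emission times, and hence after any polarization-independent spectral filter.

For the ground-state biexciton, let p be the probability of the hole flip ↓ → ↑ between the emissions. In Eq. (5) the singlet then has weight 4ε²p and the error has weight at most 4ε⁴. Thus F ≥ p/(p + ε²), which tends to one as ε → 0 for every p > 0. Hole flips now generate the signal.

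Two effects act on the electron spin and are excluded from Eq. (4): exchange, and the unequal decay rates of the four excitons. We include both by solving Eq. (2) exactly (S3). For R → ∞ at fixed $E_\mu^2/R$, the two-qutrit state of the photons becomes

$$\rho_2=\frac{D\otimes D}{\Gamma_{\rm tot}}\Big(\mathbb 1-\sum_k v_k\,L_k\otimes L_k\Big)\frac{D\otimes D}{\Gamma_{\rm tot}},\qquad
\frac1{v_k}=1+\frac{2\left[(E_k-E_0)^2+(E_i-E_j)^2\right]}{R\,\Gamma_{\rm tot}} . \tag{6}$$

Here $D=\mathrm{diag}(\sqrt{\Gamma_j})$, $(L_k)_{ij}=-i\epsilon_{kij}$, and (i, j, k) is a permutation of (x, y, z). The fidelity in the modes n and z is

$$F=\frac{\varepsilon^2\,(2+v_x+v_y)}{2\,(1-v_z+2\varepsilon^2+\varepsilon^4)} .$$

Exchange and FSS are motionally narrowed, as is known for exciton spins in quantum wells.[16] At fixed splittings, $v_k\to1$ for R → ∞, and we obtain the main result:

$$F=\frac{2}{2+\varepsilon^2},\qquad P=\left(\frac{\Gamma}{\Gamma_{\rm tot}}\right)^{2}\frac{4\,(1-F)}{F^2}. \tag{7}$$

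Neither quantity depends on R. A dot with ζ² = 0.1 gives F = 0.952 and P = 0.048 without any attenuation. By Eq. (3), a conventional source in the same limit has P → 0 at every fidelity above 1/2. The gain in P at fixed F therefore grows without bound, at least linearly in R.

Trading probability for a fidelity that approaches one is an instance of quasi-distillation.[17] For the state (6) with $v_k=1$, we prove that every pair of local filters with F > 1/2 obeys (S4)

$$P\le\left(\frac{\Gamma}{\Gamma_{\rm tot}}\right)^{2}\frac{4\,(1-F)}{(2F-1)^2}. \tag{8}$$

Equation (7) attains this bound to leading order in 1 − F. For arbitrary local operations and classical communication on one pair, the bound holds with the prefactor $(\Gamma/\Gamma_{\rm tot})^2$ replaced by one, so at most a factor of nine can be gained as F → 1. For ζ = 0 the state is separable. A third dipole is thus both necessary and sufficient for entanglement to survive complete hole relaxation.

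As an example at finite R, we take the FSS of Ref. 3 and δ = 110 µeV from Ref. 6. We assume a Purcell factor of 20 (Γ = 36 µeV), ζ² = ε² = 0.1, $S_d$ = 11 µeV and R = 6 meV. The last value corresponds to the 110 fs hole-spin lifetime of bulk GaAs at room temperature.[18] The exact solution gives F = 0.90 and P = 0.048. At this fidelity, Eq. (3) restricts every conventional protocol to P < 0.0075.

Equation (6) requires fast relaxation, R ≫ δ²/Γ. For slow relaxation, exchange distinguishes the two orderings. However, Eq. (4) tolerates any control that acts on the hole alone, so the exchange can be decoupled by adding a transverse hole splitting $\omega\sigma_x^h/2$ to H. For $S=S_d=0$ and to leading order in ε = ζ, we find (S5)

$$P=\frac{\zeta^2}{2},\qquad \frac1{2F-1}=1+\frac{4\delta^2+\Gamma^2}{2\,\Gamma R_{\rm eff}},\qquad R_{\rm eff}=R+\frac{\omega^2\,(R+\Gamma/2)}{R\,(R+\Gamma)} . \tag{9}$$

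For ω > Γ/4 this implies, at the same order,

$$1-F\le\frac{4\delta^2+\Gamma^2}{2\Gamma\,(4\omega-\Gamma)}\qquad\text{for every }R>0. \tag{10}$$

The splitting ω does not have to be resolved optically.

The rates of Ref. 6, for dots emitting near 785 nm, give a thermal excitation rate of 5.6 ns⁻¹ at 80 K, or R = 3.7 µeV. With the lifetime of Ref. 3 (Γ = 1.79 µeV) and δ = 110 µeV, Eq. (9) gives F = 0.90 for ω = 0.5 meV and F = 0.97 for ω = 1 meV. The ungated conventional source gives F = 0.66 in the same model at zero field. At this moderate R/Γ the benefit is that no time gate is needed, whereas a gain in probability requires R ≫ Γ.

The form of Eq. (5) suits a memory node, because its only error is $|zz\rangle$. Suppose two pairs are loaded into two-qubit registers, such as the electron and nuclear spins of SiV⁻ centers,[19] with z = 0 and n = 1. Following Bennett et al.,[20] each node applies a CNOT gate and measures the target qubit, and the pair is kept if both results are 1. This requires the two pairs to be bitwise complements. The complement of zz is nn, which never occurs. With ideal loading and gates, the output is therefore an exact Bell state, obtained with probability F²/2. In the limit of Eq. (7) with ε = ζ, the yield per cascade is

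$$\frac{PF^2}{4}=\frac{\zeta^2}{(2+\zeta^2)^3},$$

which equals 1/27 for ζ = 1. The conventional yield tends to zero.

These results do not show that the as-grown dots of Ref. 3 emit entangled photons at 80 K. With the rates of Ref. 6 those dots have R ≪ δ, and without decoupling Eq. (9) gives F ≈ 1/2. A device needs an axial dipole and coherent collection of the two modes. It also needs either fast hole relaxation relative to the exchange, or a hole splitting that leaves the electron unaffected. Equation (2) treats excursions to hot hole states as instantaneous, so exchange during these excursions is omitted. Hyperfine coupling and thermal excitation of the electron are omitted as well. The examples evaluate this model for assumed parameters and are not predictions for an existing sample.

In conclusion, hole-spin relaxation does not set a temperature limit on entanglement from the XX-X cascade, as long as the electron spin is preserved. Collecting one circular and the axial dipole transfers the electron singlet to the photons, with a fidelity arbitrarily close to one at a probability that stays finite for arbitrarily fast relaxation. This exceeds the bound that applies to every local treatment of the conventional cascade. For SiV⁻-matched sources it suggests a new design goal: a strong axial dipole and weak exchange, in place of a long-lived hole spin.

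## ASSOCIATED CONTENT

### Supporting Information

**S1. Dipole operators.** Let $M^j$ be the 2 × 2 matrix of the dipole component j between the two Kramers doublets. Time reversal gives $M^j=\sigma_yM^{j*}\sigma_y$. Each $M^j$ is therefore a real combination of $\mathbb 1$ and $i\sigma_k$, that is, a quaternion.

Three quaternions are orthogonal to some unit quaternion q. The change of hole basis by $q^{-1}$ makes all three traceless, so $M^j=i\sum_kA_{jk}\sigma_k$ with A real. We take the singular value decomposition of A. One orthogonal factor fixes the laboratory axes, including their signs, and the other is a joint rotation of both doublets. Dropping the common phase gives Eq. (1).

We represent an exciton by its amplitude matrix $\psi_{sm}$, with $|\mu\rangle=\sigma_\mu/\sqrt2$ and $\sigma_0=\mathbb 1$. Acting on the filled doublets, $B_j$ leaves the adjugate of $d_j\sigma_j$, which is $-d_j\sigma_j$. Hence a first photon j prepares $|j\rangle$. A second photon j has amplitude proportional to $d_j\langle j|\psi\rangle$. The in-plane excitons span $\{|{\uparrow\downarrow}\rangle,|{\downarrow\uparrow}\rangle\}$, where the electron is written first.

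**S2. Proof of Eq. (3).** The relaxation term in Eq. (2) is generated by the hole jump operators $\sqrt{R/2}\,|m'\rangle\langle m|$, whose total rate is R.

After an in-plane first photon, the exciton remains in the span of $|{\uparrow\downarrow}\rangle$ and $|{\downarrow\uparrow}\rangle$ until the first jump. Each jump operator has rank one on this span. After a jump, the dot is thus in a product state with the first photon, including its time and frequency variables. The same then holds for the second photon. Events with an uncollected axial first photon leave vacuum in the first channel and are also separable.

The collected state is therefore a mixture of a separable state and a no-jump part of weight

$$p_0\le\int_0^\infty\Gamma e^{-(\Gamma+R)t}\,dt=\frac{\Gamma}{\Gamma+R}.$$

Local operations keep the separable part separable, so its Bell fidelity is at most 1/2. If $P_0\le p_0$ is the accepted weight of the no-jump part, then $PF\le P_0+(P-P_0)/2$. This is Eq. (3).

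By convexity, the entanglement of formation of the polarization state is at most $p_0$, which bounds its distillable entanglement.[20] For ζ = S = 0 and no gating, the circular correlations are perfect and only the no-jump part is coherent. This gives $F=(1+p_0)/2$ with $p_0=\Gamma/(\Gamma+R)$.

**S3. Exact solution of Eq. (2).** Define

$$G_{\mu\nu}=\left[R+\tfrac12(\Gamma_\mu+\Gamma_\nu)+i(E_\mu-E_\nu)\right]^{-1},$$

and let ∘ denote the entrywise product. With $\tau_k=\sigma_k\otimes\mathbb 1$ for k = 0, x, y, z,

$$\mathrm{Tr}_h\rho\otimes\tfrac12\mathbb 1=\tfrac14\sum_k\tau_k\,\mathrm{Tr}(\tau_k\rho).$$

In the exciton basis, $\tau_k=|0\rangle\langle k|+|k\rangle\langle0|+L_k$ for k ≠ 0. The four matrices $\tau_k$ thus have disjoint supports.

Integrating Eq. (2) over time, $\hat\rho=\int_0^\infty\rho\,dt$ satisfies

$$\hat\rho=G\circ\rho(0)+\frac R4\sum_k(G\circ\tau_k)\,\mathrm{Tr}(\tau_k\hat\rho).$$

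Taking the trace with each $\tau_k$ solves this equation:

$$\hat\rho=G\circ\rho(0)+\sum_k\lambda_k\,(G\circ\tau_k)\,\mathrm{Tr}\left[\tau_k\,(G\circ\rho(0))\right],\qquad \lambda_k=\frac{R}{4\,(1-Rg_k)} .$$

Here $g_0=\frac14\sum_\mu G_{\mu\mu}$, and $g_k=\frac12\mathrm{Re}\,(G_{0k}+G_{ij})$ for k ≠ 0.

By S1, the photon matrix element $\langle ij|\rho_2|i'j'\rangle$ equals $\sqrt{\Gamma_i\Gamma_{i'}\Gamma_j\Gamma_{j'}}\,\langle j|\hat\rho|j'\rangle/\Gamma_{\rm tot}$, evaluated for $\rho(0)=|i\rangle\langle i'|$. Using $L_k^T=-L_k$ and $\tilde G=\mathrm{diag}(G_{jj})$, we obtain

$$\rho_2=\frac{D\otimes D}{\Gamma_{\rm tot}}\Big[\sum_{i,i'}G_{ii'}|ii\rangle\langle i'i'|+\lambda_0\,\tilde G\otimes\tilde G-\sum_{k\ne0}\lambda_k\,(G\circ L_k)\otimes(G\circ L_k)\Big]D\otimes D .$$

For $n=(1,\pm i,0)/\sqrt2$, the bracket has the diagonal elements

$$W_{nn}=\tfrac12(G_{xx}-\mathrm{Re}\,G_{xy})+\lambda_0G_{xx}^2-\lambda_z(\mathrm{Re}\,G_{xy})^2,$$

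$$W_{nz}=W_{zn}=\lambda_0G_{xx}G_{zz},\qquad W_{zz}=G_{zz}+\lambda_0G_{zz}^2 .$$

Its element between nz and zn is −C, with

$$C=\tfrac12\left(\lambda_x|G_{yz}|^2+\lambda_y|G_{xz}|^2\right).$$

For all parameter values, therefore,

$$F=\frac{\varepsilon^2\,(W_{nz}+C)}{W},\qquad P=\frac{\Gamma^2\,W}{\Gamma_{\rm tot}},\qquad W=W_{nn}+2\varepsilon^2W_{nz}+\varepsilon^4W_{zz}.$$

In the first example, $(W_{nn},W_{nz},W_{zz},C)=(0.0086,\ 13.22,\ 13.45,\ 11.91)\ \mathrm{meV}^{-1}$.

For R → ∞ at fixed $E_\mu^2/R$, we have $RG_{\mu\nu}\to1$ and

$$1-R\,\mathrm{Re}\,G_{\mu\nu}=\frac{\Gamma_\mu+\Gamma_\nu}{2R}+\frac{(E_\mu-E_\nu)^2}{R^2}+O(R^{-2}).$$

The first term of the bracket vanishes, $\lambda_0/R^2\to1/\Gamma_{\rm tot}$, and $\lambda_k/R^2\to v_k/\Gamma_{\rm tot}$. This proves Eq. (6). For $v_k=1$, the accepted state is

$$\left(\frac{\Gamma}{\Gamma_{\rm tot}}\right)^2\left(2\varepsilon^2|\Psi^-\rangle\langle\Psi^-|+\varepsilon^4|zz\rangle\langle zz|\right),$$

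which gives Eq. (7).

**S4. Proof of Eq. (8).** Let the filters be 2 × 3 contractions A and B. Let $A'=AD/\sqrt{\Gamma_{\rm tot}}$ have rows $\mathbf a_1,\mathbf a_2$ and singular values $\alpha_1\ge\alpha_2$. Define B′ and $\beta_1\ge\beta_2$ in the same way. The unnormalized output is

$$\varrho=(A'\otimes B')\Big(\mathbb 1-\sum_kL_k\otimes L_k\Big)(A'\otimes B')^\dagger .$$

It has trace P and weight PF on the target Bell state Ψ.

*Upper bound on the entanglement.* For an orthonormal spinor basis {m}, let $K_m$ be the 2 × 2 matrix with rows $\langle m|\,\mathbf a_1\cdot\boldsymbol\sigma$ and $\langle m|\,\mathbf a_2\cdot\boldsymbol\sigma$. The trace identities for Pauli matrices show that the map $X\mapsto\frac12\sum_mK_mXK_m^\dagger$ sends $\mathbb 1$ to $A'A'^\dagger$ and $\sigma_k$ to $A'L_kA'^\dagger$. Define $K'_{m'}$ from B′ likewise. Since $\mathbb 1-\sum_k\sigma_k\otimes\sigma_k$ is four times the projector on the spin singlet,

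$$\varrho=\sum_{m,m'}|\phi_{mm'}\rangle\langle\phi_{mm'}|,\qquad|\phi_{mm'}\rangle=(K_m\otimes K'_{m'})\,|\text{singlet}\rangle .$$

A vector φ with Schmidt coefficients $s_1,s_2$ obeys $2|\langle\Psi|\phi\rangle|^2-\|\phi\|^2\le2s_1s_2$. For $\phi_{mm'}$, we have $2s_1s_2=|\det K_m|\,|\det K'_{m'}|$.

Put $N=(\mathbf a_1\times\mathbf a_2)\cdot\boldsymbol\sigma$. The identities $\sigma_y\sigma_k^T\sigma_y=-\sigma_k$ and $(\mathbf a_1\cdot\boldsymbol\sigma)(\mathbf a_2\cdot\boldsymbol\sigma)=\mathbf a_1\cdot\mathbf a_2+iN$ give

$$|\det K_m|=|\langle m|N|m_\perp\rangle|,$$

where $m_\perp$ is the other basis vector. Choose the basis in which N is triangular. One determinant then vanishes. The other is at most the Frobenius norm of N, which is $\sqrt2\,|\mathbf a_1\times\mathbf a_2|=\sqrt2\,\alpha_1\alpha_2$. Doing the same for B′ and summing over m and m′ gives

$$P\,(2F-1)\le2\,\alpha_1\alpha_2\beta_1\beta_2 .$$

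If ζ = 0, then N ∝ $\sigma_z$ and both determinants vanish in the $\sigma_z$ basis. Every $\phi_{mm'}$ is then a product vector, so the state is separable.

*Lower bound on the error.* Assume $\alpha_2\beta_2>0$, since otherwise F ≤ 1/2. The ranges of $A'^\dagger$ and $B'^\dagger$ are planes $V_A,V_B\subset\mathbb C^3$. The plane $V_A$ intersects its complex conjugate, so it contains a real unit vector e, and $\langle e|L_k|e\rangle=0$ for all k.

The operator $\mathbb 1-\sum_kL_k\otimes L_k$ therefore compresses to the identity on the two-dimensional space $e\otimes V_B$. By the min-max principle, its compression to $V_A\otimes V_B$ has a second-largest eigenvalue of at least 1. On $V_A\otimes V_B$ the filter has smallest singular value $\alpha_2\beta_2$. Hence the second-largest eigenvalue of ϱ is at least $\alpha_2^2\beta_2^2$. Since PF cannot exceed the largest eigenvalue,

$$P\,(1-F)\ge\alpha_2^2\beta_2^2 .$$

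*Combination.* The two bounds give

$$P\,(2F-1)\le2\,\alpha_1\beta_1\sqrt{P\,(1-F)} .$$

With $\alpha_1\beta_1\le\Gamma/\Gamma_{\rm tot}$, this is Eq. (8).

A protocol with classical communication has product Kraus operators whose accepted branches r obey $\sum_rA_r^\dagger A_r\otimes B_r^\dagger B_r\le\mathbb 1$. Multiplying by $D^2\otimes D^2/\Gamma_{\rm tot}^2$ and taking the trace gives $\sum_r\alpha_{1r}^2\beta_{1r}^2\le1$. Summing the last inequality over r and applying the Cauchy–Schwarz inequality gives $P\le4(1-F)/(2F-1)^2$.

**S5. Proof of Eqs. (9) and (10).** Put η = Γ/2 and u = R + η. At ζ = 0 and $S=S_d=0$, the electron spin s = ±1 is conserved. Up to a real constant, the hole evolves under

$$H_s=\tfrac12\omega\sigma_x-\tfrac12s\,(\delta-i\eta)\,\sigma_z-\tfrac i2\eta .$$

The ordering nz takes $|{\uparrow\downarrow}\rangle$ to $|{\uparrow\uparrow}\rangle$. The ordering zn takes $|{\downarrow\downarrow}\rangle$ to $|{\downarrow\uparrow}\rangle$, with the opposite sign. Both have weight of order ζ². The zz weight is $O(\zeta^4)$. So is the nn weight, which needs an electron flip of order $\Gamma_z$ in both ket and bra.

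Each electron block $X=\rho_{ss'}$ is a hole operator that starts as $|{\downarrow}\rangle\langle{\downarrow}|$ and obeys

$$\dot X=-\tfrac i2\big(\omega[\sigma_x,X]+a\{\sigma_z,X\}+b[\sigma_z,X]\big)-\eta X-R\left(X-\tfrac12\mathbb 1\,\mathrm{Tr}X\right).$$

For the two populations, $(a,b)=\pm(i\eta,-\delta)$. For the coherence, $(a,b)=(-\delta,i\eta)$.

Write $\int_0^\infty X\,dt=\frac12(x_0+\mathbf x\cdot\boldsymbol\sigma)$. The transverse equations are $ux_x=-bx_y$ and $ux_y=bx_x-\omega x_z$. Eliminating $x_x$ and $x_y$ leaves

$$\eta x_0+iax_z=1,\qquad iax_0+Qx_z=-1,\qquad Q=u+\frac{\omega^2u}{u^2+b^2}.$$

The required matrix element is therefore

$$\int_0^\infty\langle{\uparrow}|X|{\uparrow}\rangle\,dt=\frac{x_0+x_z}{2}=\frac{Q-\eta}{2\,(\eta Q+a^2)} .$$

For the populations, $a^2=-\eta^2$, and this equals 1/Γ. Each ordering carries the prefactor $\Gamma\Gamma_z/(2\Gamma_{\rm tot})=\zeta^2\Gamma/4$ at leading order, so P = ζ²/2.

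For the coherence, $b^2=-\eta^2$ and $Q-\eta=R_{\rm eff}$. The ratio of coherence to population is

$$2F-1=\frac{\eta R_{\rm eff}}{\eta R_{\rm eff}+\eta^2+\delta^2},$$

which is Eq. (9). At ω = 0 it agrees with the limit ζ → 0 of S3.

Finally, $u^2\ge R(R+\Gamma)$ implies $R_{\rm eff}\ge u+\omega^2/u-\eta\ge2\omega-\eta$. Equation (9) gives $1-F\le(4\delta^2+\Gamma^2)/(4\Gamma R_{\rm eff})$, and Eq. (10) follows.

## REFERENCES

1. O. Benson, C. Santori, M. Pelton, Y. Yamamoto, Phys. Rev. Lett. 84, 2513 (2000).
2. Y. Strocka, F. Gu, G. Pieplow, J. Borregaard, T. Schröder, arXiv:2511.02472 (2025).
3. X. Cao et al., arXiv:2304.14170 (2023).
4. D. Huber et al., Phys. Rev. Lett. 121, 033902 (2018).
5. I. Nassar, D. Cogan, I. Schwartz, arXiv:2604.12661 (2026).
6. B. U. Lehner et al., Nano Lett. 23, 1409 (2023); arXiv:2212.09529.
7. A. Dousse et al., Appl. Phys. Lett. 97, 081104 (2010).
8. T. Müller et al., Nat. Commun. 9, 862 (2018).
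9. D. Heinze, A. Zrenner, S. Schumacher, arXiv:1611.04328 (2016).
10. V. Cerletti, O. Gywat, D. Loss, Phys. Rev. B 72, 115316 (2005).
11. M. Titov, B. Trauzettel, B. Michaelis, C. W. J. Beenakker, New J. Phys. 7, 186 (2005).
12. A. Hayat, H.-Y. Kee, K. S. Burch, A. M. Steinberg, Phys. Rev. B 89, 094508 (2014).
13. R. Vrijen, E. Yablonovitch, Physica E 10, 569 (2001).
14. Y. H. Huo et al., Nat. Phys. 10, 46 (2014).
15. Y. H. Huo, V. Křápek, O. G. Schmidt, A. Rastelli, Phys. Rev. B 95, 165304 (2017).
16. M. Z. Maialle, E. A. de Andrada e Silva, L. J. Sham, Phys. Rev. B 47, 15776 (1993).
17. M. Horodecki, P. Horodecki, R. Horodecki, Phys. Rev. A 60, 1888 (1999).
18. D. J. Hilton, C. L. Tang, Phys. Rev. Lett. 89, 146601 (2002).
19. P.-J. Stas et al., Science 378, 557 (2022).
20. C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, W. K. Wootters, Phys. Rev. A 54, 3824 (1996).
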